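# The exact range of the shape theorem in Deijfen's continuum growth model

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Deijfen's outburst model in $\mathbb R^d$ we find the necessary and sufficient condition on the radius law for each of three statements: the shape theorem with linear normalisation, the almost sure shape theorem with some deterministic normalisation, and the shape theorem in probability. The first criterion closes a gap left by Gouéré and Marchand, and shows that a finite moment of order $d+1$ does not imply linear growth when $d\ge2$. The second shows that, for $d\ge 2$, the almost sure shape theorem extends strictly beyond linear growth. We also determine mean passage times up to constants depending only on $d$, for every radius law, and characterise explosion.

## 1. Introduction

Let $d\ge1$. Write $B(x,r)$ for the closed Euclidean ball and $B_r=B(0,r)$. Let $R$ be a random variable with law $F$ on $(0,\infty)$ and tail $G(r)=P(R>r)$.

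In Deijfen's model [D], outbursts occur in the infected set $S_t\subset\mathbb R^d$ at rate $|S_t|$. Each outburst has a centre uniform in $S_t$ and an independent radius with law $F$, and the resulting ball is added to $S_t$. We take $S_0=B_1$. Any other initial ball $B_\gamma$, such as the one in [D], reduces to this case by considering $\gamma^{-1}S_{\gamma^{-d}t}$.

For a deterministic function $L:(0,\infty)\to(0,\infty)$, consider the inclusions
$$B_{(1-\varepsilon)L(t)}\subset S_t\subset B_{(1+\varepsilon)L(t)}.\tag{1}$$
The *shape theorem holds almost surely* with normalisation $L$ if, for each $\varepsilon\in(0,1)$, almost surely (1) holds for all large $t$. It *holds in probability* if, for each such $\varepsilon$, the probability of (1) tends to 1.

### Previous results

Deijfen [D] proved the almost sure shape theorem with $L(t)=vt$ for bounded $R$. Deijfen, Häggström and Bagley [DHB] extended it to radii with an exponential moment. Gouéré and Marchand [GM] proved it when
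$$\int_0^\infty\Big(\int_x^\infty r\,F(dr)\Big)^{1/d}dx<\infty ,$$
and showed that growth is superlinear if $ER^{d+1}=\infty$. They left the gap between these conditions open for $d\ge2$.

Their sufficient condition comes from a one-sided comparison with greedy paths. Baslingker, Spivak and Virág [BSV1, BSV2] recently found the sharp criterion for linear growth of last-passage percolation and greedy paths. This followed the counterexamples of Ganguly, Ginsburg and Nam [GGN] to the natural moment condition.

Inserting the greedy-path bound of [BSV2] into the comparison of [GM] leads to the "if" half of Theorem 1(a) below and to its upper bound on $v$. I therefore regard that half as essentially known. The comparison gives neither the converse nor a shape theorem for superlinear growth.

### New results

Put $p=(d+1)/2$ and
$$I(r)=\int_0^r s\,G(s)^{1/p}\,ds,\qquad V(r)=I(r)^p,\qquad \eta(r)=\frac{r^{d+1}G(r)}{V(r)}.$$
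Throughout, $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

**Theorem 1.** Let $d\ge1$ and let $F$ be any law on $(0,\infty)$.

**(a)** The shape theorem holds almost surely with $L(t)=vt$ for some $v\in(0,\infty)$ if and only if
$$I(\infty)=\int_0^\infty r\,P(R>r)^{2/(d+1)}\,dr<\infty .$$
In that case $cV(\infty)\le v\le CV(\infty)$. Otherwise, almost surely, $B_{Mt}\subset S_t$ for every $M$ and all large $t$.

**(b)** The shape theorem holds almost surely with some normalisation if and only if
$$\int_1^\infty\eta(r)\,\frac{dr}{r}<\infty .$$

**(c)** The shape theorem holds in probability with some normalisation if and only if $\eta(r)\to0$ as $r\to\infty$. Equivalently, $I$ is slowly varying.

In (b) and (c) one can take $L(t)$ to be a median of $\max\{|y|:y\in S_t\}$. For large $t$ it satisfies
$$c\,tV(L(t))\le L(t)\le C\,tV(L(t)).$$

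For the second theorem, let
$$\sigma(r)=\inf\{t:S_t\not\subset B_r\},\qquad \tau(r)=\inf\{t:B_r\subset S_t\},\qquad H(r)=\int_1^r\frac{ds}{V(s)}.$$

**Theorem 2.** For every $F$ and every $r\ge8$, both $E\sigma(r)$ and $E\tau(r)$ lie in $[cH(r),CH(r)]$. If $H(\infty)<\infty$, all of $\mathbb R^d$ is almost surely infected in finite time. If $H(\infty)=\infty$, almost surely there is no explosion.

Non-explosion was proved in [D] when $ER^d<\infty$. Apart from the half of (a) discussed above, the two theorems are, to my knowledge, new for $d\ge2$. For $d=1$, parts (b) and (c) parallel the classical theory of sums of positive i.i.d. variables [CR, Fe].

**Example.** Let $d\ge2$ and $G(r)\asymp r^{-(d+1)}(\log r)^{-\beta}$ for large $r$, with $\beta\in\mathbb R$. The results of [GM] give the shape theorem for $\beta>d$ and superlinearity for $\beta\le1$. Here $\eta(r)=O((\log r)^{-p})$ and $p>1$. So Theorem 1 gives the almost sure shape theorem for **every** $\beta$, with
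$$L(t)\asymp\begin{cases}t,&\beta>p,\\ t(\log\log t)^{p},&\beta=p,\\ t(\log t)^{p-\beta},&\beta<p.\end{cases}$$
For $1<\beta\le p$, growth is superlinear although $ER^{d+1}<\infty$. If instead $G(r)\asymp r^{-\alpha}$ with $\alpha<d+1$, no normalisation gives a shape theorem, even in probability.

### Method

Sections 3 and 4 show that growing from radius $r$ to radius $2r$ takes time of order
$$h(r)=r/V(r).$$
Both bounds add one dyadic scale of radii at a time. They are related to the scale-by-scale insertion arguments of [GGN, BSV1, BSV2], but run from small scales to large ones and use no result of those papers.

The quantity $\eta(r)$ is, up to constants, the expected number of outbursts of radius greater than $r$ during such a doubling. Section 6 shows that an average of $\eta$ controls the fluctuations of passage times. That argument is a higher-moment version of a martingale argument of Aldous [A].

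## 2. Preliminaries

Since $G$ is nonincreasing, $I(ar)\le a^2I(r)$ for $a\ge1$, and $I(r)\ge r^2G(r)^{1/p}/2$. Hence, for $a\ge1$,
$$V(r)\le V(ar)\le a^{d+1}V(r),\qquad \eta(ar)\le a^{d+1}\eta(r),\qquad \eta\le2^p.\tag{2}$$
In particular, $\int_1^\infty\eta(r)\,dr/r<\infty$ if and only if $\sum_{k\ge0}\eta(2^k)<\infty$, and then $\eta\to0$. Also
$$rI'(r)/I(r)=\eta(r)^{1/p}\quad\text{for a.e. }r.\tag{3}$$
By (2) and (3), $\log(I(2r)/I(r))$ lies between $c\,\eta(2r)^{1/p}$ and $C\eta(r)^{1/p}$. So $\eta\to0$ if and only if $I$ is slowly varying.

Let $\Pi$ be a Poisson process on $\mathbb R^d\times(0,\infty)^2$ with intensity $dx\,dt\,F(dr)$. A *chain* from a set $A$ to a point $y$ is a finite sequence $(x_i,t_i,r_i)_{i\le n}$ of points of $\Pi$ with
$$x_1\in A,\qquad x_{i+1}\in B(x_i,r_i),\qquad y\in B(x_n,r_n).$$
We use both standard constructions of the model.

**The clock construction** [D]. The set infected at time $t$, starting from $A$ at time $s$, consists of $A$ and all points reached from $A$ by chains with $s<t_1<\dots<t_n\le t$.

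**The delay construction** ([DH]; see [GM, §1.1]). Here $t_i$ is the *delay* between the infection of $x_i$ and its outburst. Let $T(A,y)$ be the infimum of $\sum t_i$ over chains from $A$ to $y$, with $T(A,y)=0$ for $y\in A$. Put $S_t=\{y:T(S_0,y)\le t\}$ and $T(A,A')=\sup_{y\in A'}T(A,y)$. Concatenating chains gives
$$T(A,A'')\le T(A,A')+T(A',A'').\tag{4}$$

Both constructions realise the Markov jump process of Section 1 up to its explosion time $\zeta$. The delay construction defines $S_t$ for $t\ge\zeta$. Both are monotone in the initial set and in the point set. The jump rate is bounded while $S_t\subset B_r$, so $\zeta=\lim_{r\to\infty}\sigma(r)$.

We quote one theorem about the model. It is used only for Theorem 1(a).

**Theorem A** ([GM, §2.4 and appendix], extending [D]). For every $F$ there is $\mu\in[0,\infty)$ such that $T(B_1,y)/|y|\to\mu$ almost surely and in $L^1$ as $|y|\to\infty$. If $\mu>0$, the shape theorem holds almost surely with $L(t)=t/\mu$. If $\mu=0$, then almost surely $B_{Mt}\subset S_t$ for every $M$ and all large $t$.

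## 3. Upper bound on the doubling time

**Proposition 3.** For every $r>0$, $\;E\,T(B_r,B_{2r})\le Ch(r)$.

We use the delay construction and write $\|\cdot\|$ for the $L^{2d}$ norm. Fix $a>0$, to be chosen later. For a subprocess $\Pi'$ of $\Pi$, let $D'(x,y)$ be $T(B(x,a),B(y,a))$ computed using only $\Pi'$. Call $\Pi'$ *$(u,r)$-fast* if
$$\|D'(x,y)\|\le u\,(|x-y|+r/2)\quad\text{for all }x,y.$$

A *$(\lambda,r)$-layer* is the restriction of $\Pi$ to a set of radii contained in $(r,\infty)$ and of $F$-measure $\lambda>0$. Among its points with centre in a set $Q$, the least delay is exponential with rate $\lambda|Q|$, and so has norm $C/(\lambda|Q|)$.

**Lemma 4.** There are $C_0,C_1$ depending only on $d$ such that the following hold.

(i) If $r=4a$, a $(\lambda,r)$-layer is $(C_0/(\lambda r^{d+1}),\,r)$-fast.

(ii) Let $r\ge4a$, and let $\Pi'$ be $(u,r/2)$-fast and independent of a $(\lambda,r)$-layer $\Pi''$. If $0<\theta\le1/16$ and $u\lambda r^{d+1}\ge C_1\theta^p$, then $\Pi'\cup\Pi''$ is $((1-\theta)u,\,r)$-fast.

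*Proof.* (i) Take points $x=z_0,\dots,z_n=y$ with gaps at most $r/2$ and $n\le2|x-y|/r+1$. The ball of the least-delay point centred in $B(z_i,r/4)$ covers $B(z_{i+1},r/4)$. Now add the norms of the $n$ delays.

(ii) Choose coordinates so that $x=0$ and $y=(\Lambda,0,\dots,0)$ with $\Lambda\ge0$. Put
$$\ell=\frac r{16\theta}\ge r,\qquad n=\max\Big\{0,\Big\lfloor\frac{\Lambda-\ell}{2\ell}\Big\rfloor\Big\}.$$
For $1\le i\le n$ let
$$Q_i=[(2i-1)\ell,\,2i\ell]\times\{z\in\mathbb R^{d-1}:|z|\le\sqrt{r\ell}/4\}.$$
Let $X_i$ and $s_i$ be the centre and the delay of the least-delay point of $\Pi''$ centred in $Q_i$. Since $|Q_i|=c\,r^d\theta^{-p}$, a sufficiently large $C_1$ ensures $\|s_i\|\le ur/8$.

Set $X_0=x$ and $X_{n+1}=y$. If $n\ge1$, each step $X_{i+1}-X_i$ has first coordinate at least $\ell$ and transverse part of length at most $\sqrt{r\ell}/2$. Its length therefore exceeds its first coordinate by at most $r/8$. So, for all $n\ge0$,
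$$\sum_{i=0}^n|X_{i+1}-X_i|\le\Lambda+nr/4.$$

Let $Y_0=x$. For $1\le i\le n$, let $Y_i$ be the point of the segment $[X_i,X_{i+1}]$ at distance $3r/4$ from $X_i$. The outburst at $X_i$ covers $B(Y_i,a)$. By (4), the passage time from $B(x,a)$ to $B(y,a)$ in $\Pi'\cup\Pi''$ is at most
$$\sum_{i=0}^nD'(Y_i,X_{i+1})+\sum_{i=1}^ns_i.$$
Apply Minkowski's inequality, conditionally on $\Pi''$ for the first sum. The norm is at most
$$u\Big(\Lambda+\frac{nr}4-\frac{3nr}4+\frac{(n+1)r}4+\frac{nr}8\Big)=u\Big(\Lambda+\frac r4-\frac{nr}8\Big).$$
Finally, $\Lambda\le(2n+3)\ell$ gives $\theta(\Lambda+r/2)\le nr/8+r/4$. So the last display is at most $(1-\theta)u(\Lambda+r/2)$. ∎

*Proof of Proposition 3.* For integers $j\le0$ put $r_j=2^jr$. Layer $0$ consists of the points with radius greater than $r$. Layer $j<0$ consists of those with radius in $(r_j,r_{j+1}]$. Let $\lambda_j$ be the corresponding probabilities, and put
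$$b_j=r_j^2\lambda_j^{1/p},\qquad W_j=\sum_{i\le j}b_i\le\tfrac43r_j^2.$$
Since $p\ge1$, we have $G(r_j)^{1/p}\le\sum_{i=j}^0\lambda_i^{1/p}$. Hence
$$0<I(r)\le\sum_{j\le0}\tfrac32r_j^2\,G(r_j)^{1/p}\le2W_0.\tag{5}$$

Let $\gamma=1/(16p)$, and let $J$ be the largest $j\le0$ with $b_j>\gamma W_j$. Such an index exists. Otherwise $W_j\ge2^jW_0$ for all $j\le0$, which contradicts $W_j\le\frac43\,4^jr^2$.

Take $a=r_J/4$ and, for $J\le j\le0$,
$$u_j=C_2W_j^{-p},\qquad C_2=\max\{C_0\gamma^{-p},\,C_1p^p\}.$$
We claim that the union of layers $J,\dots,j$ is $(u_j,r_j)$-fast.

For $j=J$ this is Lemma 4(i), because $\lambda_Jr_J^{d+1}=b_J^p\ge(\gamma W_J)^p$. For $j>J$ put
$$\theta=1-\frac{u_j}{u_{j-1}}=1-\Big(1-\frac{b_j}{W_j}\Big)^p\le\frac{p\,b_j}{W_j}\le\frac1{16}.$$
If $b_j=0$, the induction step is immediate. Otherwise
$$u_{j-1}\lambda_jr_j^{d+1}\ge C_2(b_j/W_j)^p\ge C_1\theta^p,$$
so Lemma 4(ii) applies. This proves the claim, and also shows that $u_j\le(16/15)^{|j|}u_0$.

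We finish by chaining. For $J\le j\le0$ choose an $r_j/4$-net $N_j\subset B_{2r}$ with at most $C2^{|j|d}$ points. Put $N_1=\{0\}$. Each $z\in N_j$ has a point $\hat z\in N_{j+1}$ within distance $2r_j$. The balls of radius $a$ centred in $N_J$ cover $B_{2r}$. By (4),
$$T(B_r,B_{2r})\le\sum_{j=J}^0\max_{z\in N_j}T\big(B(\hat z,a),B(z,a)\big).$$
By the claim, the $j$th maximum has mean at most $|N_j|^{1/(2d)}\cdot\frac52u_jr_j$. Therefore
$$E\,T(B_r,B_{2r})\le Cu_0r\sum_{k\ge0}\Big(\frac{16}{15\sqrt2}\Big)^k\le Ch(r),$$
where the last step uses (5). ∎

## 4. Lower bound on the doubling time

**Proposition 5.** For each $\varepsilon\in(0,1]$ there is $c_\varepsilon>0$, depending only on $d$ and $\varepsilon$, with the following property. For every $r>0$, the process started from a subset of $B_r$ stays in $B_{(1+\varepsilon)r}$ up to time $c_\varepsilon h(r)$ with probability at least $1/2$.

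In this section we use the clock construction.

**Lemma 6.** Let $a>0$, and let $S^a_t$ be the process started from $B_a$ that uses only points of radius at most $a$. There is $v\le CV(a)$ such that, for every unit vector $\omega$,
$$E\sup_{t\ge0}\ \sup_{y\in S^a_t}\exp\Big(\frac{y\cdot\omega-vt}a\Big)\le C.$$

*Proof.* We first show that, for $b\ge0$,
$$\int_{\mathbb R^d}e^{x\cdot\omega-b}\min\{1,e^{-2(|x|-b)}\}\,dx\le C(1+b)^{p-1}.\tag{6}$$
The integral of $e^{x\cdot\omega}$ over the sphere of radius $s$ is at most $Cs^{p-1}e^s$. This is clear for $d=1$. For $d\ge2$, it follows by bounding that integral by
$$Cs^{d-1}e^s\int_0^\infty e^{-2s\varphi^2/\pi^2}\varphi^{d-2}\,d\varphi.$$
So the left side of (6) is at most $C\int_0^\infty s^{p-1}e^{-|s-b|}\,ds$, which proves (6).

Put $r_j=2^{j-n}a$ for $-1\le j\le n$, with $n$ so large that $r_0^2\le I(a)$. Class $0$ consists of the points with radius at most $r_0$. Class $j\ge1$ consists of those with radius in $(r_{j-1},r_j]$. Let $\lambda_j$ be the corresponding probabilities, and put
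$$b_j=r_j^2\lambda_j^{1/p},\qquad W_j=b_0+\dots+b_j,\qquad W_{-1}=0.$$
For $j\ge1$ we have $b_j\le\frac{32}3\int_{r_j/4}^{r_j/2}sG(s)^{1/p}ds$. Thus $W_n\le12I(a)$.

Put $N=5^d$ and $C_3=4e^2N$. Let $v_j=2C_4W_j^p$, where $C_4$ is the dimensional constant appearing in (8) below. Let $S^{(j)}$ be the process started from $B_{r_j}$ that uses classes $0,\dots,j$. We prove by induction that
$$E\sup_{t\ge0}\ \sup_{y\in S^{(j)}_t}e^{(y\cdot\omega-v_jt)/r_j}\le C_3\quad\text{for all }\omega.\tag{7}$$
The case $j=n$ gives the lemma. For $j=-1$ there are no points, and the left side equals $e$.

Fix $j\ge0$ and write $r=r_j$, $v=v_j$, $v'=v_{j-1}$. Let $S'_{s,t}(x)$ be the set infected at time $t$, starting from $B(x,r)$ at time $s$ and using only classes below $j$. Define
$$Y(x,s)=\sup_{t\ge s}\ \sup_{y\in S'_{s,t}(x)}e^{((y-x)\cdot\omega-v'(t-s))/r}.$$

Cover $B_r$ by at most $N$ balls of radius $r/2$ with centres in $B_r$. Every chain from $B_r$ starts in one of them. The induction hypothesis therefore gives $EY^2\le Ne^2C_3$.

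This has two consequences. By Cauchy–Schwarz,
$$EY\le C_3/2.$$
By Markov's inequality, applied in the direction of $x$,
$$P\big(x\in S'_{0,t}(0)\big)\le Ne^2C_3\,\min\{1,e^{-2(|x|-v't)/r}\}.$$

Now set
$$m=\lambda_j\int_0^\infty\!\!\int_{\mathbb R^d}e^{(x\cdot\omega-vt)/r}\,P\big(x\in S'_{0,t}(0)\big)\,dx\,dt.$$
We claim that $m\le1/2$. We may assume $\lambda_j>0$, so that $\delta=v-v'>0$. Rescale $x$ and $t$ by $r$ and use (6). Since $1+v's\le(v/\delta)(1+\delta s)$, we get
$$m\le Cb_j^p\int_0^\infty e^{-\delta s}(1+v's)^{p-1}\,ds\le C_4\,b_j^p\,v^{p-1}\delta^{-p}.\tag{8}$$
The constant $C_4$ here does not depend on $v$ or $v'$. By the definition of $v_j$, we have $\delta\ge2C_4W_j^{p-1}b_j$. Hence $\delta^p\ge2C_4v^{p-1}b_j^p$, and $m\le1/2$.

Let $y\in S^{(j)}_t$, and split a chain to $y$ at its points of class $j$. This gives $k\ge0$ class-$j$ points $(x_i,t_i)$ with increasing times such that, with $(x_0,t_0)=(0,0)$,
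$$x_i\in S'_{t_{i-1},t_i}(x_{i-1})\quad(1\le i\le k),\qquad y\in S'_{t_k,t}(x_k).$$
Since $v\ge v'$, the supremum in (7) is at most the sum, over all $k\ge0$ and all time-ordered $k$-tuples of class-$j$ points, of
$$Y(x_k,t_k)\prod_{i=1}^ke^{((x_i-x_{i-1})\cdot\omega-v(t_i-t_{i-1}))/r}\ \mathbf 1\{x_i\in S'_{t_{i-1},t_i}(x_{i-1})\}.$$

Class $j$ is independent of the lower classes. For a fixed tuple, the $k+1$ factors depend on the lower classes in disjoint time intervals, so they are independent. By the Poisson factorial moment formula and translation invariance, the sum has mean
$$\sum_{k\ge0}m^k\,EY\le C_3.$$
This proves (7). ∎

*Proof of Proposition 5.* Let $a=\gamma r$ with $\gamma\in(0,1)$. Cover $B_r$ by at most $C\gamma^{-d}$ balls $B(z,a)$ with $z\in B_r$.

Apply Lemma 6 to each of these balls and to each of the $2d$ signed coordinate directions, noting that $v\,h(a)\le Ca$. The process that uses only radii at most $a$ leaves $B_{(1+\varepsilon)r}$ by time $h(a)$ with probability at most
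$$C\gamma^{-d}e^{-\varepsilon/(\gamma\sqrt d)}.$$
Choose $\gamma=\gamma(d,\varepsilon)$ so that this is at most $1/4$.

For $\alpha\in(0,1)$, the mean number of points of $\Pi$ in $B_{2r}\times(0,\alpha h(a)]\times(a,\infty)$ is $C\alpha\gamma^{-d}\eta(a)$. By (2), this is at most $1/4$ for a suitable $\alpha=\alpha(d,\varepsilon)$.

Outside these two events, the full process agrees with the truncated one and stays in $B_{(1+\varepsilon)r}$ up to time $\alpha h(a)\ge\alpha\gamma h(r)$. ∎

## 5. Proofs of Theorem 2 and Theorem 1(a)

Put $h_k=h(2^k)$. By (2), $\sum_{k=0}^nh_k$ is comparable to $H(2^{n+1})$, with dimensional constants. Since $V$ is nondecreasing, $H(2r)\le3H(r)$ for $r\ge2$. Proposition 3 and (4) give
$$E\tau(2^{n+1})\le C\sum_{k=0}^nh_k.\tag{9}$$

For the lower bound we must allow for outbursts that skip several scales. Put $\sigma_k=\sigma(2^k)$ for $k\ge0$, and let $\sigma_{-1}=0$. Define $f_k=E(\sigma_k-\sigma_{k-1})$, which is finite by (9). Let $A_k$ be the event that an outburst of radius greater than $2^k$ occurs during $[0,\sigma_k]$.

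Such outbursts occur at rate $G(2^k)|S_t|$. Since $\eta\le 2^p$,
$$h_kP(A_k)\le h_kG(2^k)\sum_{j=0}^k|B_{2^j}|\,f_j\le C\sum_{j=0}^k2^{-(k-j)d}f_j.$$
On $A_k^c$ we have $S_{\sigma_k}\subset B_{2^{k+1}}$. The strong Markov property, Proposition 5 with $\varepsilon=1$, and (2) give
$$h_kP(A_k^c)\le C(f_{k+1}+f_{k+2}).$$
Add these two inequalities and sum over $k$:
$$\sum_{k=0}^nh_k\le C\sum_{j=0}^{n+2}f_j=C\,E\sigma(2^{n+2}).\tag{10}$$

For $r\ge8$, (9) and (10) give
$$cH(r)\le E\sigma(r/2)\le E\tau(2r)\le CH(r).\tag{11}$$
Both $\sigma(r)$ and $\tau(r)$ lie between $\sigma(r/2)$ and $\tau(2r)$. This proves the first assertion of Theorem 2.

If $H(\infty)<\infty$, monotone convergence gives $E\sup_r\tau(r)<\infty$. So $\mathbb R^d$ is infected in finite time.

If $H(\infty)=\infty$, then $E\zeta=\infty$. Suppose that $P(\zeta\le t)=\alpha>0$ for some $t$. The Markov property and monotonicity give $P(\zeta>nt)\le(1-\alpha)^n$, which contradicts $E\zeta=\infty$. Hence $\zeta=\infty$ almost surely, and Theorem 2 is proved.

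For $|y|=r$, the time $T(B_1,y)$ also lies between $\sigma(r/2)$ and $\tau(2r)$. Moreover $H(r)/r\to1/V(\infty)$. By (11), the constant of Theorem A satisfies
$$c/V(\infty)\le\mu\le C/V(\infty),$$
with $1/\infty=0$. Theorem 1(a) now follows from Theorem A. ∎

## 6. Sufficiency in Theorem 1(b) and (c)

Throughout this section assume $\eta\to0$, and let $\rho$ be large. The letter $K$ denotes constants that may depend on $d$, $F$ and $\varepsilon$, but not on $\rho$. Put
$$\phi(\rho)=\frac1\rho\int_0^\rho\eta(r)\,dr.$$
Then $\phi(\rho)\to0$ and $\phi(\rho)\ge1/(K\rho)$.

By (3), $rh'(r)/h(r)=1-p\,\eta(r)^{1/p}\to1$. Hence $h(r)/\sqrt r$ is eventually increasing. Since $H'(r)=h(r)/r$, we also have $H(r)\sim h(r)\to\infty$. In particular there is no explosion.

Fix $r_*\in(0,1]$ with $G(r_*)>0$. By Proposition 3, Theorem 2 and (4),
$$E\,T(B_{r_*},B_s)\le K+CH(s)\le Ch(s)$$
for large $s$. Therefore
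$$E\,T(B_{r_*},B_s)\le C\sqrt{s/\rho}\;h(\rho)\qquad(\sqrt\rho\le s\le3\rho).\tag{12}$$
In particular $E\sigma(2\rho)\le Ch(\rho)$.

Let $R^*$ be the largest radius of an outburst during $[0,\sigma(2\rho)]$. For $r\le\rho$,
$$P(R^*>r)\le G(r)\,|B_{2\rho}|\,E\sigma(2\rho)\le C(\rho/r)^{d+1}\eta(r).\tag{13}$$

### 6.1. Infected points are close to infected balls

Call $z$ a *core point* of a set $S$ if $B(z,r_*)\subset S$. Let $\mathcal N_\rho$ be the event that, for all $t$, every $x\in S_t\cap B_{2\rho}$ is within distance $\sqrt\rho$ of a core point of $S_t$.

**Lemma 7.** $P(\mathcal N_\rho^c)\le K\rho^de^{-\sqrt\rho/K}$.

*Proof.* Put $\ell=\sqrt\rho$ and $n=\lfloor\ell/(4r_*)\rfloor$. Cover $B_{2\rho}$ by at most $C\rho^d$ balls $B(w,\ell/4)$. Call $w$ *bad* if at least $n$ outbursts are centred in $B(w,\ell/2)$ and the first $n$ of them all have radius at most $r_*$.

Each radius is independent of the past and of its own centre. So $w$ is bad with probability at most $(1-G(r_*))^n$. It remains to show that $\mathcal N_\rho$ holds when no $w$ is bad.

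Suppose that $x\in S_t\cap B(w,\ell/4)$ has no core point of $S_t$ within distance $\ell$. Every point of an infected ball of radius at least $r_*$ is within $r_*$ of a core point. Hence $B(x,\ell/4)$ meets neither $B_1$ nor any outburst ball of radius greater than $r_*$ present at time $t$.

Put $x_0=x$, and let $x_{i+1}$ be the centre of the outburst that first infected $x_i$. By induction, $x_1,\dots,x_n$ are well defined and $|x_i-x|\le ir_*\le\ell/4$. Their outburst times are strictly decreasing.

Thus at least $n$ outbursts are centred in $B(w,\ell/2)$ by time $t$. As $w$ is not bad, some outburst centred there by time $t$ has radius greater than $r_*$. Its centre is a core point within distance $\ell$ of $x$, a contradiction. ∎

### 6.2. Concentration

**Lemma 8.** Let $1\le r\le2\rho$, let $U$ be a ball or $\mathbb R^d$, and put
$$\Theta=\inf\{t:\ S_t\not\subset B_r\ \text{ or }\ U\subset S_t\}.$$
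Then, uniformly in $r$ and $U$,
$$E|\Theta-E\Theta|^{4d+8}\le K\,h(\rho)^{4d+8}\,\phi(\rho).$$

*Proof.* Let $g(S)$ be the mean of $\Theta$ for the process started from $S$. The function $g$ is nonincreasing in $S$, and $g(B_1)=E\Theta\le Ch(\rho)$. By the Markov property,
$$M_t=E[\Theta\mid (S_s)_{s\le t}]=t\wedge\Theta+g(S_{t\wedge\Theta}).$$

This martingale has finite variation. Its jumps are $-\Delta_i$, where the $\Delta_i\ge0$ are the successive decrements of $g$, and $\sum_i\Delta_i=E\Theta$. With $\Delta^*=\max_i\Delta_i$, its quadratic variation satisfies
$$\sum_i\Delta_i^2\le\Delta^*\,E\Theta.$$
The Burkholder–Davis–Gundy inequality gives
$$E|\Theta-E\Theta|^{4d+8}\le Ch(\rho)^{2d+4}\,E(\Delta^*)^{2d+4}.\tag{14}$$

Consider an outburst $B(x,s)$ added to a state $S$ at or before time $\Theta$. By (4),
$$T(S,y)\le T(S,B(x,s))+T(S\cup B(x,s),y)\quad\text{for all }y.$$
So the decrement $g(S)-g(S\cup B(x,s))$ is at most $E\,T(S,B(x,s))$, where $S$, $x$ and $s$ are held fixed in the expectation.

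On $\mathcal N_\rho$, the set $S$ has a core point within $\sqrt\rho$ of $x$. The decrement is then at most $E\,T(B_{r_*},B_{\sqrt\rho+s})$. It is also always at most $E\Theta$. By (12), on $\mathcal N_\rho$,
$$\Delta^*\le Ch(\rho)\,\min\Big\{1,\frac{\sqrt\rho+R^*}\rho\Big\}^{1/2}.$$
Consequently
$$E\Big(\frac{\Delta^*}{h(\rho)}\Big)^{2d+4}\le C\Big(P(\mathcal N_\rho^c)+\rho^{-(d+2)/2}+\rho^{-d-2}\int_0^\rho s^{d+1}P(R^*>s)\,ds\Big).$$
By Lemma 7 and (13), the right side is at most $K\phi(\rho)$. Insert this into (14). ∎

### 6.3. Roundness at one scale

**Proposition 9.** Fix $\varepsilon\in(0,1]$. For large $\rho$ there is a deterministic time $m(\rho)\in[ch(\rho),Ch(\rho)]$ such that
$$P\big(B_\rho\subset S_{m(\rho)}\subset B_{(1+\varepsilon)\rho}\big)\ge1-K\phi(\rho).$$

*Proof.* Write $h=h(\rho)$, $\sigma=\sigma(\rho)$ and $\sigma'=\sigma((1+\varepsilon)\rho)$.

*Step 1: crossing the annulus takes time of order $h$.* By (13), $P(R^*>\varepsilon\rho/3)\to0$. So $S_\sigma\subset B_{(1+\varepsilon/3)\rho}$ with probability at least $1/2$. Apply Proposition 5 at time $\sigma$ with parameter $\varepsilon/3$, noting that $(1+\varepsilon/3)^2\le1+\varepsilon$. This gives $\kappa=\kappa(d,\varepsilon)>0$ with
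$$E\sigma'\ge E\sigma+\kappa h.\tag{15}$$

*Step 2: small balls are covered soon after $\sigma$.* Fix $\delta\in(0,1)$. For $y\in B_\rho$ put
$$U_y=B(y,\delta\rho),\qquad \Theta_y=\sigma'\wedge\inf\{t:U_y\subset S_t\}.$$
The sphere of radius $|y|$ about the origin is covered by at most $N=C\delta^{-d}$ orthogonal images of $U_y$. The set $S_\sigma$ is connected, contains $0$ and is not contained in $B_\rho$, so it meets this sphere. Its law is orthogonally invariant. Hence
$$P(S_\sigma\cap U_y\ne\emptyset)\ge1/N.$$

By Lemma 7, for large $\rho$, with probability at least $1/(2N)$ the set $S_\sigma$ has a core point $z$ with $U_y\subset B(z,3\delta\rho)$. The strong Markov property, (12) and Markov's inequality give
$$P\big(\Theta_y\le\sigma+C_5\sqrt\delta\,h\big)\ge\frac1{4N},$$
where $C_5$ depends only on $d$.

By Lemma 8, $(\Theta_y-E\Theta_y)/h$ and $(\sigma-E\sigma)/h$ tend to $0$ in probability, uniformly in $y$. Since $N$ does not depend on $\rho$, the last display forces
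$$E\Theta_y\le E\sigma+2C_5\sqrt\delta\,h\tag{16}$$
for all large $\rho$ and all $y\in B_\rho$. Choose $\delta$ so that $2C_5\sqrt\delta\le\kappa/4$.

*Step 3: conclusion.* Put $m(\rho)=E\sigma+\kappa h/2$. By (15) this lies between $E\sigma$ and $E\sigma'$. By Theorem 2 it therefore lies in $[ch,Ch]$.

Cover $B_\rho$ by at most $C\delta^{-d}$ of the balls $U_y$. By (15), (16), Lemma 8 and Markov's inequality, with probability at least $1-K\phi(\rho)$ we have
$$\Theta_y\le m(\rho)<\sigma'$$
for all these $y$. On that event each $U_y$ is covered at time $m(\rho)$, and the process has not left $B_{(1+\varepsilon)\rho}$. ∎

### 6.4. The shape theorems

Let $L(t)$ be a median of $\max\{|y|:y\in S_t\}$. Fix $\varepsilon\in(0,1]$ and put $\rho_n=(1+\varepsilon)^n$. Let $E_n$ be the event of Proposition 9 for $\rho_n$.

For large $t$, let $n=n(t)$ be the largest index with $m(\rho_n)\le t$. Then $n(t)\to\infty$. On $E_n\cap E_{n+1}$,
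$$B_{\rho_n}\subset S_t\subset B_{(1+\varepsilon)^2\rho_n}.$$
This event has probability tending to 1. So $\rho_n\le L(t)\le(1+\varepsilon)^2\rho_n$ for large $t$, and on the same event
$$B_{(1+\varepsilon)^{-2}L(t)}\subset S_t\subset B_{(1+\varepsilon)^2L(t)}.$$
Since $\varepsilon$ is arbitrary, the shape theorem holds in probability.

Taking $\varepsilon=1$, and using (2) and $m(\rho_n)\le t<m(\rho_{n+1})$, gives $ch(L(t))\le t\le Ch(L(t))$. This is the stated estimate for $L$.

Finally, suppose $\int_1^\infty\eta(r)\,dr/r<\infty$. Then $\eta\to0$ by Section 2, and
$$\sum_{n\ge0}\phi(\rho_n)=\int_0^\infty\eta(r)\sum_{n:\,\rho_n\ge r}\rho_n^{-1}\,dr\le K\int_0^\infty\frac{\eta(r)}{\max\{1,r\}}\,dr<\infty.$$
By Borel–Cantelli, almost surely $E_n$ holds for all large $n$. So the shape theorem holds almost surely. ∎

## 7. Necessity in Theorem 1(b) and (c)

Suppose that the shape theorem holds in probability with some normalisation $L$. Then $S_t$ is bounded with probability tending to 1, so by Theorem 2 there is no explosion. We use the clock construction.

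The time $\sigma(r)$ is finite. It has no atoms, because almost surely no outburst occurs at a given time. Choose $t_r$ with
$$P(S_{t_r}\subset B_r)=1/2.$$
Since $\zeta=\infty$, we have $t_r\to\infty$. The shape theorem then forces $L(t_r)/r\to1$.

Put $t'_r=t_r+c_1h(r)$, where $c_1$ is the constant of Proposition 5 for $\varepsilon=1$. Then $P(S_{t'_r}\subset B_{2r})\ge1/4$. The shape theorem therefore forces $\limsup_{r\to\infty} L(t'_r)/r\le2$.

It follows that the event
$$\mathcal D_r=\{B_{r/2}\subset S_{t_r}\ \text{ and }\ S_{t'_r}\subset B_{3r}\}$$
has probability tending to 1. If the shape theorem holds almost surely, then almost surely $\mathcal D_r$ holds for all large $r$.

Let $\mathcal A_r$ be the event that $\Pi$ has a point in
$$(B_{r/2}\setminus B_{r/4})\times(t_r,t'_r]\times(4r,\infty).$$
If $B_{r/2}\subset S_{t_r}$, such a point causes an outburst that does not fit in $B_{3r}$. So $\mathcal A_r\cap\mathcal D_r=\emptyset$. On the other hand, by (2),
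$$P(\mathcal A_r)=1-\exp\big(-c\,r^dh(r)G(4r)\big)\ge c\,\eta(4r).$$
Hence $\eta(r)\to0$, which proves necessity in (c).

The events $\mathcal A_{2^k}$ are independent, because they involve disjoint annuli. If the shape theorem holds almost surely, then almost surely only finitely many of them occur. The second Borel–Cantelli lemma gives $\sum_k\eta(2^k)<\infty$. By Section 2 this is the condition in (b). The proof of Theorem 1 is complete. ∎
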